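# Bounded periodic data for diffeomorphism cocycles: a short proof without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadovskaya proved that a Hölder cocycle of diffeomorphisms over a hyperbolic system is bounded, and preserves a Hölder family of Riemannian metrics, if its periodic data are bounded. The known proof rests on the fibered Pesin theory of Avila, Kocsard and Liu. We give a short proof of the whole result, including that input, which uses no invariant measures. It also removes the loss of regularity in the boundedness statement. The main observation is that an orbit segment of maximal volume growth can be shadowed with subexponential constants.

## 1. Introduction

A *hyperbolic system* $(X,f)$ is a transitive Anosov diffeomorphism of a compact connected manifold, a topologically mixing locally maximal hyperbolic set, or a mixing subshift of finite type. Let $M$ be a closed connected manifold of dimension $m$. A map $A:X\to\mathrm{Diff}^1(M)$ generates the cocycle
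$$A^0_x=\mathrm{Id},\qquad A^n_x=A(f^{n-1}x)\circ\dots\circ A(x),\qquad A^{-n}_x=(A^n_{f^{-n}x})^{-1}\quad(n\ge1).$$
Its periodic data and its set of values are
$$\mathcal A_P=\{A^n_p: n\ge1,\ f^np=p\},\qquad \mathcal A_X=\{A^n_x: x\in X,\ n\in\mathbb Z\}.$$

Embed $M$ in a Euclidean space and give it the induced metric. For real $r\ge0$, let $\|\cdot\|_r$ be the $C^r$ norm of a vector-valued function or tensor field on $M$, computed in a fixed finite atlas. A set of diffeomorphisms $g$ is *bounded in* $\mathrm{Diff}^r$ if $\|g\|_r$ and $\|g^{-1}\|_r$ are bounded on it.

### Previous results

**Theorem (Sadovskaya [S1, Theorems 1.2 and 1.3]).** *Let $q=k+\gamma$, where $k\ge1$ is an integer and $0<\gamma<1$. Suppose that $A$ is bounded in $\mathrm{Diff}^{k+1}$ and $\beta$-Hölder as a map into $\mathrm{Diff}^q$.*

1. *If $\mathcal A_P$ is bounded in $\mathrm{Diff}^q$, then $\mathcal A_X$ is bounded in $\mathrm{Diff}^r$ for every $r<q$.*
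2. *If $\mathcal A_P$ is bounded in $\mathrm{Diff}^1$, then so is $\mathcal A_X$.*
3. *If $k=1$ and $\mathcal A_P$ is bounded in $\mathrm{Diff}^q$, there are Riemannian metrics $\tau_x$ such that every $A(x):(M,\tau_x)\to(M,\tau_{fx})$ is an isometry. For every $\alpha<\gamma$, the map $x\mapsto\tau_x$ is $\beta(\gamma-\alpha)$-Hölder with values in $C^\alpha$.*

The proof in [S1] has three stages.

- Subexponential growth of derivatives is extracted from the proof of the Livšic theorem of Avila, Kocsard and Liu [AKL], which followed work of Kalinin [K] and of Kocsard and Potrie [KP]. That proof uses Oseledets' theorem, fibered Pesin charts and fake invariant sets.
- Boundedness is proved by constructing holonomies in $\mathrm{Diff}^r$, using continuity estimates for composition operators on Hölder spaces.
- A measurable invariant metric is built from circumcenters. It is made continuous using the theorems of Lusin and Birkhoff, the Hopf argument, and the product structure of the measure of maximal entropy.

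Later, [S2, Theorem 1.2] obtained $C^\gamma$ metrics by the same scheme, assuming that $\mathcal A_X$ is bounded in $\mathrm{Diff}^{1+\gamma}$. The recent paper [S3] also builds on the holonomies of [S1]. I know of no other proof of the theorem. (An independent preprint of Guysinsky on identity periodic data is mentioned in [AKL, S1]; I have not seen it.)

### What is new

We prove the following two statements. In both, $(X,f)$ is a hyperbolic system and $\beta>0$.

**Theorem A.** *Let $1\le r<s$ be real numbers. Suppose that $\{A(x):x\in X\}$ is bounded in $\mathrm{Diff}^s$ and that $\|A(x)-A(y)\|_0\le C\,d(x,y)^\beta$. If $\mathcal A_P$ is bounded in $\mathrm{Diff}^r$, then so is $\mathcal A_X$.*

**Theorem B.** *Let $0<\gamma<1$. Suppose that $\mathcal A_X$ is bounded in $\mathrm{Diff}^{1+\gamma}$ and that $\|A(x)^{\pm1}-A(y)^{\pm1}\|_1\le C\,d(x,y)^\beta$. Then there are Riemannian metrics $\tau_x$ with $A(x)^*\tau_{fx}=\tau_x$, with $\sup_x\|\tau_x\|_\gamma<\infty$, and with*
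$$\|\tau_x-\tau_y\|_\alpha\le C_\alpha\, d(x,y)^{\beta(\gamma-\alpha)}\qquad(0\le\alpha<\gamma).$$

These imply Sadovskaya's theorem in full. Her Hölder hypothesis controls the $C^q$ distance between the maps and between their inverses, so it implies both of ours. Theorem A with $s=k+1$ gives (1) when $r=q$, and (2) when $r=1$. Theorem A with $s=2$ and $r=1+\gamma$, followed by Theorem B, gives (3).

Theorem A improves (1) to the endpoint $r=q$, and it needs Hölder dependence on $x$ only in $C^0$. The statement of Theorem B is essentially that of [S2]. The main contribution is the proof, which simplifies each stage.

- Pesin theory is replaced by one lemma of linear algebra and the contraction principle (§§3–4).
- The theory of $C^r$ holonomies is replaced by one interpolation (§5).
- The metric is given by a formula on a dense set, where it is estimated directly (§6).

No result of [S1], [S2] or [AKL] is used.

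## 2. Standard facts

The letter $C$ denotes constants independent of the points and times under consideration. Bounds written $e^{o(n)}$ are likewise uniform in the points.

**The base.** There are $\lambda\in(0,1)$ and $N\in\mathbb N$ with the following properties.

**(S)** For every $x\in X$ and $n\ge1$ there is a point $p=f^{n+N}p$ such that
$$d(f^ix,f^ip)\le C\lambda^{\min(i,n-i)}\qquad(0\le i\le n).$$

**(L)** If $d(x,y)$ is small enough, there is $z\in X$ such that
$$d(f^ix,f^iz)+d(f^{-i}y,f^{-i}z)\le C\lambda^i d(x,y)\qquad(i\ge0).$$

**(T)** The invariant set $T$ of points whose forward and backward limit sets both equal $X$ is dense.

Property (S) is Bowen's specification property together with the exponential closeness of orbit segments that stay close. Property (L) is local product structure. Property (T) follows from mixing and Baire's theorem. See [KH, §§6.4 and 18.3], and recall that transitive Anosov diffeomorphisms of connected manifolds are mixing. For subshifts, (S) and (L) follow by concatenating words.

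**Hölder norms.** We use the interpolation and composition inequalities [H, Theorems A.5 and A.8]:
$$\|u\|_r\le C\,\|u\|_0^{1-r/s}\,\|u\|_s^{r/s}\qquad(0\le r<s),\tag{I}$$
$$\|g\circ h\|_s\le C\big(\|g\|_s(1+\|h\|_1)^s+\|g\|_1\|h\|_s\big)\qquad(s\ge1).\tag{C}$$
They pass from Euclidean space to $M$ by charts and a tubular neighborhood. By (C), a product of finitely many bounded subsets of $\mathrm{Diff}^s$ is bounded.

**Time reversal.** The map $(x,n)\mapsto A^{-n}_x$ is a cocycle over the hyperbolic system $(X,f^{-1})$. It inherits the hypotheses of either theorem, because $f^{-1}$ is Lipschitz and $\|g^{-1}-h^{-1}\|_0\le C\|g^{-1}\|_1\|g-h\|_0$. Thus statements proved for positive times also hold for negative times.

## 3. A lemma of linear algebra

For a Euclidean space $E$, let $\Lambda E=\bigoplus_{k\ge0}\Lambda^kE$ be its exterior algebra, with the usual inner product. For $v\in E$ and $\zeta\in\Lambda E$ we have $|v\wedge\zeta|\le|v||\zeta|$, with equality if $\zeta\in\Lambda(v^\perp)$.

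A linear map $L$ with singular values $\sigma_a$ induces a map $\Lambda L$ of exterior algebras. Put
$$V(L)=\|\Lambda L\|=\prod_a\max(1,\sigma_a).$$
This is the largest factor by which $L$ expands volume in any dimension. The function $V$ is submultiplicative, and $V(L)\ge\max(1,\|L\|)$.

**Lemma 1.** *Let $L_i:E_{i-1}\to E_i$, $1\le i\le n$, be isomorphisms of Euclidean spaces. Write $L_{j,i}=L_j\cdots L_{i+1}$ for $i<j$, and $L_{i,i}=\mathrm{Id}$. Suppose that*
$$V(L_{n,j})\,V(L_{j,i})\,V(L_{i,0})\le Q\,V(L_{n,0})\qquad(0\le i\le j\le n).$$
*Then there is a linear map $G:(e_1,\dots,e_n)\mapsto(u_0,\dots,u_n)$, where $e_i,u_i\in E_i$, such that*
$$u_i-L_iu_{i-1}=e_i\quad(1\le i\le n),\qquad \max_j|u_j|\le Q\sum_i|e_i|.$$

The estimate is modeled on the bound for Green's functions by Cramer's rule in the theory of Schrödinger operators; see for example [BG].

*Proof.* Put $W=V(L_{n,0})$. Let $U_0\subset E_0$ be spanned by the singular vectors of $L_{n,0}$ with singular value greater than $1$, and let $S_0=U_0^\perp$. Let $U_i$ and $S_i$ be their images under $L_{i,0}$. Then $E_i=S_i\oplus U_i$ and $S_n\perp U_n$.

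Let $\xi_0$ be the wedge product of an orthonormal basis of $U_0$, with $\xi_0=1$ if $U_0=0$. Put $\xi_i=\Lambda L_{i,0}\,\xi_0$, so that $|\xi_n|=W$. Define a linear functional on $\Lambda E_i$ by $\omega_i(\zeta)=\langle\Lambda L_{n,i}\,\zeta,\xi_n\rangle/W$. Then
$$|\xi_i|\le V(L_{i,0}),\qquad \|\omega_i\|\le V(L_{n,i}),\qquad \omega_i(\xi_i)=W.$$
Also $b\wedge\xi_i=0$ for $b\in U_i$. Since $S_n\perp U_n$, we have $\omega_i(a\wedge\zeta)=0$ for all $a\in S_i$ and $\zeta\in\Lambda E_i$.

Fix $i\ge1$ and $e\in E_i$. Write $e=a_i+b_i$ with $a_i\in S_i$ and $b_i\in U_i$. Transport these vectors by the given isomorphisms to $a_j\in S_j$ and $b_j\in U_j$, for $0\le j\le n$. We claim that
$$|a_j|\le Q|e|\quad(j\ge i),\qquad |b_j|\le Q|e|\quad(j<i).\tag{1}$$

Let $j\ge i$ and $a_j\ne0$. Write $\xi_j=\zeta+a_j\wedge\zeta'$ with $\zeta\in\Lambda(a_j^\perp)$. Then
$$W=\omega_j(\zeta)\le V(L_{n,j})\,|\zeta|,$$
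$$|a_j||\zeta|=|a_j\wedge\xi_j|=|\Lambda L_{j,i}(e\wedge\xi_i)|\le V(L_{j,i})\,V(L_{i,0})\,|e|.$$
Together with the hypothesis, these give $W|a_j|\le QW|e|$.

Let $j<i$ and $b_j\neq0$. Since $b_j\in U_j$, we can write $\xi_j=b_j\wedge\zeta$ with $\zeta\in\Lambda(b_j^\perp)$. Then
$$W=\omega_i(b_i\wedge\Lambda L_{i,j}\zeta)=\omega_i(e\wedge\Lambda L_{i,j}\zeta)\le V(L_{n,i})\,V(L_{i,j})\,|e||\zeta|,$$
$$|b_j||\zeta|=|\xi_j|\le V(L_{j,0}).$$
These give $W|b_j|\le QW|e|$, which proves (1).

Set $u_j=a_j$ for $j\ge i$ and $u_j=-b_j$ for $j<i$. This sequence depends linearly on $e$. It solves the equation with right side $e$ at time $i$ and zero at all other times. Summing these solutions over $i$ defines $G$. ∎

## 4. Subexponential growth

**Proposition 2.** *Under the hypotheses of Theorem A, $\sup_x\|A^n_x\|_1\le e^{o(|n|)}$.*

*Proof.* By time reversal it suffices to consider $n>0$. Fix $\theta\in(0,1)$ with $1+\theta\le s$. By (I),
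$$\|A(x)-A(y)\|_1\le C\,d(x,y)^{\beta'},\qquad\beta'=\beta(1-1/s)>0.$$

The sequence $V_n=\max_{x,t}V(D_tA^n_x)\ge1$ is submultiplicative. By Fekete's lemma, $\frac1n\log V_n$ converges to its infimum $\chi\ge0$. Hence
$$V_n\ge e^{\chi n},\qquad K_n:=\max_{0\le j\le n}V_je^{-\chi j}=e^{o(n)}.\tag{2}$$
Since $\|L\|\le V(L)$, it suffices to prove that $\chi=0$.

*Step 1: close up a maximizing segment in the base.* Fix $\varepsilon>0$ and let $n$ be large. Choose $(x,t)$ with $V(D_tA^n_x)=V_n$, and put $\ell=\lceil\varepsilon n\rceil$. Apply (S) to the orbit segment from $f^{-\ell}x$ to $f^{n+\ell}x$. This gives a point $p=f^{n+2\ell+N}p$ with $d(f^ix,f^ip)\le C\lambda^\ell$ for $0\le i\le n$. Define $\rho$ by $\rho^{1+\theta}=\lambda^{\beta'\ell}$. Then
$$\|A(f^ix)-A(f^ip)\|_1\le C\rho^{1+\theta}\qquad(0\le i\le n).\tag{3}$$
Since $\rho$ is exponentially small in $n$, (2) gives
$$nK_n^3\rho^\theta\to0\qquad(n\to\infty).\tag{4}$$

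*Step 2: shadow the segment in the fiber.* Put $t_i=A^i_x(t)$ and $E_i=T_{t_i}M$. For $1\le i\le n$ let
$$L_i=D_{t_{i-1}}A(f^{i-1}x),\qquad h_i=\exp_{t_i}^{-1}\circ A(f^{i-1}p)\circ\exp_{t_{i-1}}.$$
If $p$ is replaced by $x$ in the formula for $h_i$, the resulting map fixes $0$, has derivative $L_i$ there, and is uniformly $C^{1+\theta}$ on a ball of fixed radius. So by (3) and Taylor's formula, for large $n$ the map $h_i$ is defined for $|v|\le\rho$ and satisfies there
$$|h_i(v)-L_iv|\le C\rho^{1+\theta},\qquad\|D_vh_i-L_i\|\le C\rho^\theta.\tag{5}$$

Lemma 1 applies with $Q=K_n^3$, because (2) gives
$$V_{n-j}V_{j-i}V_i\le K_n^3e^{\chi n}\le K_n^3V_n=K_n^3\,V(L_{n,0}).$$
Give sequences $u=(u_0,\dots,u_n)$ the norm $\max_i|u_i|$. On the closed ball of radius $\rho$ define
$$\Phi(u)=G\Big(\big(h_i(u_{i-1})-L_iu_{i-1}\big)_{i=1}^n\Big).$$
By (5), the values of $\Phi$ have norm at most $CnK_n^3\rho^{1+\theta}$, and its Lipschitz constant is at most $CnK_n^3\rho^\theta$. By (4), for large $n$ it is a contraction of the ball into itself. Its fixed point satisfies $u_i=h_i(u_{i-1})$ for all $i$. Thus the points $t_i'=\exp_{t_i}u_i$ satisfy $t'_i=A^i_p(t'_0)$.

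*Step 3: compare volume growth.* Let $L'_i=D_{u_{i-1}}h_i$. The product $L'_{j,i}$ is the derivative of $A^{j-i}_{f^ip}$ at $t'_i$, read in exponential charts at its two ends. Therefore
$$V(L'_{j,i})\le C\,V(D_{t'_i}A^{j-i}_{f^ip})\le CV_{j-i}.$$
The maps $L_i$ and $L_i'$ are uniformly bounded, so (5) gives $\|\Lambda L'_i-\Lambda L_i\|\le C\rho^\theta$. Now telescope:
$$\Lambda L'_{n,0}-\Lambda L_{n,0}=\sum_{i=1}^n\Lambda L'_{n,i}\,(\Lambda L'_i-\Lambda L_i)\,\Lambda L_{i-1,0}.$$
By (2), the sum has norm at most $CnK_n^2\rho^\theta V_n$. By (4), this is at most $V_n/2$ for large $n$. Since $\|\Lambda L_{n,0}\|=V_n$, we obtain
$$e^{\chi n}\le V_n\le2V(L'_{n,0})\le C\,V(D_{t'_0}A^n_p).$$

Finally, $A^n_p=A_p^{-(2\ell+N)}\circ A_p^{n+2\ell+N}$, and $A_p^{n+2\ell+N}$ belongs to the $C^1$-bounded set $\mathcal A_P$. Hence
$$e^{\chi n}\le CB^{2\ell+N},\qquad\text{where } B=\sup_{y,t}V\big(D_t(A(y)^{-1})\big)<\infty.$$
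Letting $n\to\infty$ gives $\chi\le2\varepsilon\log B$. As $\varepsilon$ is arbitrary, $\chi=0$. ∎

## 5. Proof of Theorem A

*Step 1: higher derivatives grow subexponentially.* Put
$$a(n)=1+\sup_{x,\,|j|\le n}\|A^j_x\|_1,\qquad b(n)=1+\sup_{x,\,|j|\le n}\|A^j_x\|_s.$$
By (C), $b(2n)\le Ca(n)^sb(n)$. By Proposition 2, $\log a(n)=o(n)$. Hence
$$\log b(2^k)\le\log b(1)+\sum_{i<k}\big(\log C+s\log a(2^i)\big)=o(2^k).$$
Since $b$ is nondecreasing, $b(n)=e^{o(n)}$.

*Step 2: comparison along converging orbits.* Suppose that $d(f^iy,f^iz)\le C\lambda^i$ for $0\le i<k$. Consider the usual approximate holonomies $H_i=(A^i_z)^{-1}\circ A^i_y$. We claim that $H_k$ is bounded in $\mathrm{Diff}^r$, independently of $y$, $z$ and $k$.

By Step 1 and (C), $\|H_i\|_s\le e^{o(i)}$. Also
$$H_{i+1}=(A^{i+1}_z)^{-1}\circ A(f^iy)\circ A^i_y,\qquad H_i=(A^{i+1}_z)^{-1}\circ A(f^iz)\circ A^i_y.$$
So $\|H_{i+1}-H_i\|_0\le Ca(i+1)\lambda^{\beta i}$ for $i<k$. By (I),
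$$\|H_{i+1}-H_i\|_r\le e^{o(i)}\lambda^{\beta(1-r/s)i}.$$
The right side is summable and $H_0=\mathrm{Id}$, so $\|H_k\|_r\le C$. Exchanging $y$ and $z$ bounds $H_k^{-1}$, and the claim follows.

*Step 3: closing.* Given $x$ and $n\ge1$, take $p$ from (S) and put $k=\lfloor n/2\rfloor$. The cocycle identity gives
$$A^n_x=\Big[(A^{k-n}_{f^nx})^{-1}\circ A^{k-n}_{f^np}\Big]\circ A^{-N}_p\circ A^{n+N}_p\circ\Big[(A^k_p)^{-1}\circ A^k_x\Big].$$
The right bracket is bounded in $\mathrm{Diff}^r$ by Step 2, and the left bracket by its time reversal. The factor $A_p^{-N}$ is bounded because $N$ is fixed, and $A^{n+N}_p\in\mathcal A_P$. So the maps $A^n_x$ with $n\ge1$ are bounded in $\mathrm{Diff}^r$. The values at negative times are their inverses. ∎

## 6. Proof of Theorem B

Using the embedding of $M$, write a tangent vector as $w=(t,v)$, and put $|w|=|v|$. Let $Dg(t,v)=(g(t),D_tg\,v)$. Give $TM$ the distance
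$$\delta\big((t,v),(t',v')\big)=|t-t'|^\gamma+|v-v'|.$$
Elements of $\mathcal A_X$ are uniformly Lipschitz and have uniformly $\gamma$-Hölder derivatives, and $A$ is $\beta$-Hölder in $C^1$. Hence, for vectors of bounded length,
$$\delta(DA^n_xw,DA^n_xw')\le C\delta(w,w'),\qquad \delta(DA(x)w,DA(y)w)\le C\,d(x,y)^{\beta\gamma}.\tag{6}$$
Apply (6) to consecutive terms of the sequence $DA^{n-i}_{f^iz}\,DA^i_x\,w$, $0\le i\le n$. This gives
$$\delta(DA^n_xw,DA^n_zw)\le C\sum_{i=0}^{n-1}d(f^ix,f^iz)^{\beta\gamma}\qquad(n\ge0,\ |w|\le1).\tag{7}$$

*Step 1: an invariant norm.* As Kalinin and Sadovskaya do for linear cocycles [KS], put
$$F_x(w)=\sup_{n\in\mathbb Z}|DA^n_xw|.$$
This is a norm on each tangent space. It satisfies $|w|\le F_x(w)\le C|w|$ and $F_{fx}(DA(x)w)=F_x(w)$. By (6), for vectors of bounded length,
$$|F_x(w)-F_x(w')|\le C\delta(w,w').\tag{8}$$

*Step 2: either half of the orbit determines the norm.* We claim that
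$$F_x(w)=\sup_{n\ge0}|DA^n_xw|=\sup_{n\le0}|DA^n_xw|\qquad(x\in T).\tag{9}$$
We use the classical argument for recurrence in compact group extensions [F, Chapter 1].

By Arzelà–Ascoli, $\mathcal A_X$ has compact closure in the metrizable topological group $\mathrm{Diff}^1(M)$. Fix $x\in T$, and let $\Omega$ be the compact set of limit points of $(f^kx,A^k_x)$ as $k\to+\infty$. Since $x$ is recurrent, the compact set $\Sigma=\{g:(x,g)\in\Omega\}$ is nonempty. The identity $A^{n+k}_x=A^n_{f^kx}\circ A^k_x$ shows that
$$(f^nx,A^n_x\circ h)\in\Omega\qquad(h\in\Sigma,\ n\in\mathbb Z).\tag{10}$$

If $g,h\in\Sigma$, letting $(f^nx,A^n_x)\to(x,g)$ in (10) gives $g\circ h\in\Sigma$. Now take any $g\in\Sigma$ and a convergent subsequence $g^{k_i}$ of its positive powers. Then $g^{k_{i+1}-k_i}\to\mathrm{Id}$, so $\mathrm{Id}\in\Sigma$.

By (10) with $h=\mathrm{Id}$, every $A^n_x$ with $n\in\mathbb Z$ is a $C^1$ limit of maps $A^k_x$ with $k\ge0$. This proves the first equality in (9). Time reversal gives the second.

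*Step 3: the norm is Hölder on $T$.* Let $x,y\in T$ be close, and take $z$ from (L). It has the same forward limit set as $x$ and the same backward limit set as $y$, so $z\in T$. Compare $F_x$ with $F_z$ using the forward supremum in (9) and estimate (7). Compare $F_z$ with $F_y$ using the backward supremum and the time reversal of (7). We obtain
$$|F_x(w)-F_y(w)|\le C\,d(x,y)^{\beta\gamma}\qquad(x,y\in T,\ |w|\le1).\tag{11}$$
For points that are not close, (11) follows from $F_x(w)\le C|w|$.

*Step 4: from norms to inner products.* We use a dual variant of the Binet–Legendre metric studied by Matveev and Troyanov [MT]. For a norm $F$ on an $m$-dimensional space $E$, let $B_F\subset E^*$ be the dual unit ball. Define the inner product
$$\tau^F(v,v')=\frac1{\operatorname{vol}B_F}\int_{B_F}\xi(v)\,\xi(v')\,d\xi.$$
It does not depend on the normalization of Lebesgue measure. Hence a linear isometry between two norms is also an isometry between their inner products.

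If $\kappa^{-1}F\le F'\le\kappa F$, then $\kappa^{-1}B_F\subset B_{F'}\subset\kappa B_F$. So, as quadratic forms,
$$\kappa^{-2m-2}\,\tau^F\le\tau^{F'}\le\kappa^{2m+2}\,\tau^F.$$
Consider norms on $\mathbb R^m$ within a fixed factor of the Euclidean norm, with the uniform distance on the Euclidean unit ball. The last inequality shows that on this set $F\mapsto\tau^F$ is bounded, uniformly positive definite and Lipschitz.

For $x\in T$, apply this construction to $F_x$ in each tangent space, and call the result $\tau_x$. These metrics are uniformly positive definite and satisfy $A(x)^*\tau_{fx}=\tau_x$. Reading (8) and (11) in charts gives
$$\|\tau_x\|_\gamma\le C,\qquad\|\tau_x-\tau_y\|_0\le C\,d(x,y)^{\beta\gamma}\qquad(x,y\in T).$$
Since $T$ is dense, $x\mapsto\tau_x$ extends to $X$ by uniform continuity in $C^0$. Both bounds, uniform positivity and invariance pass to the limit. Finally, (I) gives
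$$\|\tau_x-\tau_y\|_\alpha\le C_\alpha\, d(x,y)^{\beta\gamma(1-\alpha/\gamma)}=C_\alpha\, d(x,y)^{\beta(\gamma-\alpha)}$$
for all $x,y\in X$ and $0\le\alpha<\gamma$. ∎

**Remark.** Step 4 also avoids a difficulty with circumcenters. Lemma 4.1 of the August 2018 arXiv version of [S1] asserts that the circumcenter of a bounded set of inner products is $1$-Lipschitz in the Hausdorff distance. This fails for $m\ge2$, when the space of inner products contains a flat plane. In such a plane, for small $h>0$, take the set $\{(\pm1,0),(\pm\sqrt{1-h^2},h)\}$ and its reflection in the horizontal line of height $h/2$. Their Hausdorff distance is at most $h^2$, but their circumcenters are $(0,0)$ and $(0,h)$. The proof above shows that the Hölder exponents stated in [S1] are nevertheless correct.
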